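\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,wasysym}
\usepackage{fullpage,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\G}{\mathcal G}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\HT}{\mathtt{HT}}
\newcommand{\AHT}{\mathtt{AHT}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\newcommand{\eps}{\epsilon}
\newcommand{\hex}{\mbox{\hexagon}}
\newcommand{\shex}{\mbox{\scriptsize\hexagon}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\var}{var}

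\title{A short proof of the limit theorem for random GUE hives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Narayanan proved that a random hive with independent GUE spectra on two sides
has a scaling limit, whose value at each point solves a variational problem for
lozenge tilings. We give a short proof of this theorem. The weight of a tiling
is linear in its height function, so tilings may be replaced by their averages,
and the surface tension becomes the least cost of a stationary coupling between
the bead process and a random surface. One inequality then follows by
compactness and the other from the ergodic theorem. We use no variance
estimate, log-concavity, fixed-index universality or quantitative
differentiation. The argument gives convergence in $L^1$, so it also reproves
that these hives concentrate.
\end{abstract}

\tableofcontents

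\section{Introduction}

\subsection{Motivation}

Three spectra belong to Hermitian matrices $X$, $Y$ and $X+Y$ exactly when they
are the boundary slopes of a hive, which is a discrete concave function on a
triangle \cite{KT1,KT2}. Volumes of sets of hives give the law of the spectrum
of $X+Y$ when the eigenvectors of $X$ and $Y$ are random \cite{KT2,CZ}. A random
hive therefore refines the spectrum of a random sum, and one may ask whether it
obeys a law of large numbers, as the spectrum does. For GUE matrices, Narayanan
\cite{Nar25} proved that it does and found a variational formula for the limit.
Our purpose is to give a short proof of that theorem.

\subsection{Background on hives}

Let $T=\{x\in\R^2:0\le x_1\le x_2\le 1\}$ and $T_n=nT\cap\Z^2$. An \emph{edge}
is a segment $[z,z+e]$ with $z\in\Z^2$ and $e\in\{e_1,e_2,e_1+e_2\}$. The edges
cut the plane into \emph{unit triangles}. Two unit triangles with a common edge
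form a \emph{lozenge}, and the common edge is its \emph{diagonal}.

\begin{definition}[Hive]
A hive is a function $h:T_n\to\R$ with $h(0,0)=0$ such that, on every lozenge,
the sum of $h$ over the ends of the diagonal is at least its sum over the other
two vertices. Its sides $\lambda,\mu,\nu\in\R^n$ are its successive increments
from $(0,0)$ to $(0,n)$, from $(0,n)$ to $(n,n)$, and from $(0,0)$ to $(n,n)$.
\end{definition}

A standard GUE matrix has density proportional to
$\exp(-\frac12\operatorname{tr}M^2)$. Fix $s_+,s_->0$. Let $X_n/(s_-\sqrt n)$
and $Y_n/(s_+\sqrt n)$ be independent standard $n\times n$ GUE matrices, and let
$\lambda,\mu$ be the decreasing spectra of $X_n,Y_n$. Given these, choose
uniformly an \emph{augmented hive}: a hive with first two sides $\lambda,\mu$,
together with a Gelfand--Tsetlin pattern whose top row is the third side $\nu$.
We write $h_n$ for the hive. Its conditional density is proportional to
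$\prod_{r<r'}(\nu_r-\nu_{r'})$.

The hive inequalities make the vertical increments in neighboring columns
interlace, so these increments lie in $[\lambda_n,\lambda_1]$. Likewise the
horizontal increments lie in $[\mu_n,\mu_1]$. Hence
\begin{equation}\label{eq:lip}
|h_n(v)-h_n(v')|\le(\|X_n\|+\|Y_n\|)\,|v-v'|_1 .
\end{equation}

\subsection{Concentration and convergence of GUE hives}

For deterministic spectra, random hives satisfy a large deviation principle
\cite{NS}. It involves an entropic surface tension, different from the one
below; see \cite{SC} for its strict convexity and a conditional limit shape.
For GUE spectra, Narayanan, Sheffield and Tao \cite{NST} proved that
$\var h_n(v)=o(n^4)$. The behavior of the mean was then settled in \cite{Nar25}
by the first assertion of the following result, which we prove as
Theorem~\ref{thm:main}.

\medskip\noindent{\bf Main Theorem.} {\it If $v_n\in T_n$ and $v_n/n\to v$, then
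$\lim_n n^{-2}\E h_n(v_n)$ exists and equals $\sup_{f\in\AHT_v^\infty}S_v(f)$.
Moreover the supremum is attained, and $n^{-2}h_n(v_n)$ converges to it in
$L^1$.}

\medskip
The space $\AHT_v^\infty$ of asymptotic height functions and the functional
$S_v$ are those of \cite{Nar25}. They are recalled in
Definitions~\ref{def:pairs} and~\ref{def:S}.

The proof in \cite{Nar25} controls the fluctuation of the weight in small
boxes, uniformly over all tilings. It uses Tao's fixed-index universality and
variance theorems \cite{Tao}, Klartag's bound on the KLS constant \cite{Kla},
and a quantitative differentiation theorem of Fefferman. It also needs patching
lemmas and a series of continuity properties of the surface tension. The
extension to the tetrahedron in \cite{Nar26} follows the same plan and imports
these results. We know of no other proof.

\subsection{The method and its sources}

Like \cite{Nar25}, we start from the formula of \cite{NST} that expresses
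$h_n(v)$ as the largest weight of a lozenge tiling. Seen from a uniformly random
site, the optimal tiling and the weights are asymptotically stationary. We
therefore describe the surface tension as the least cost of a stationary
configuration of given slope, and the upper bound on $h_n$ is immediate. For
the lower bound we use linearity: an average of tilings is as good a competitor
as a tiling. We average an optimal stationary surface conditionally on the
weights. The result is ergodic, hence asymptotically planar, and can be pasted
into boxes.

Besides textbook facts, we quote the tiling formula (Theorem~\ref{thm:NST}), the
semicircle law (Theorem~\ref{thm:wigner}), and the convergence of the GUE minors
to the ergodic bead process (Theorem~\ref{thm:bead}). No result of \cite{Nar25}
is used.

The individual ideas have precedents. Variational principles for tilings go
back to Cohn, Kenyon and Propp \cite{CKP}, and a version in a random environment
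is in \cite{KMT}. Sheffield \cite{She} describes surface tension as a minimum
over stationary gradient measures. Bounding an energy by looking around a random
point is the Young measure method of \cite{AM,BSS,HNV}. Cell problems on boxes
are standard in stochastic homogenization \cite{DM,DG}, as is threshold rounding
in linear programming. The function $f^\ddagger$ of Section~\ref{sec:pfheight}
is taken from \cite{Nar25}. The passage between index and energy in
Section~\ref{sec:pfbead} is an averaged form of an argument of Tao recorded in
the appendix of that paper.

\section{Lozenge tilings of $\hex_v^n$}

For $v=(i,j)\in T_n$ put $\alpha_+=i$, $\alpha_-=n-j$ and
$\ell=\alpha_++\alpha_-$. The hexagon $\hex_v^n$ of \cite{NST} has vertices
$(0,n)$, $(0,j)$, $(i,j-i)$, $(\ell,j-i)$, $(\ell,j)$, $(i,n)$, and is cut in
two by its \emph{equator} $x+y=n$. We apply $(x,y)\mapsto(x+y-n,x)$ to the upper
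half and $(x,y)\mapsto(n-x-y,n-y)$ to the lower half. These unimodular maps take
the triangular lattice of \cite{NST} to ours, and the two halves to the
trapezoids
\[
Z_\pm=\{z:0\le z_1\le\alpha_\pm,\ z_1\le z_2\le\ell\}.
\]
The equator becomes the side $z_1=0$ of both.

A lozenge is \emph{blue}, \emph{green} or \emph{red} according as its diagonal
is parallel to $e_1$, $e_2$ or $e_1+e_2$. A \emph{border triangle} is a unit
triangle with a side on the equator. A \emph{tiling} partitions $Z_+$ and $Z_-$
into lozenges and border triangles, in such a way that each edge of the equator
is a side of a border tile in exactly one of the two trapezoids.

For $0\le z_1\le z_2<n$, let $\eta_+(z)$ be the $(z_1+1)$st largest eigenvalue
of the top left corner of $Y_n$ of size $n+z_1-z_2$. Define $\eta_-(z)$ in the
same way from $-X_n$. By interlacing, $\eta_\pm$ is decreasing in each
coordinate. The tiles in $Z_\pm$ receive the following weights.
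\[
\begin{array}{l|l}
\text{tile}&\wt\\\hline
\text{blue lozenge with diagonal }[z,z+e_1]&\frac13(\eta_\pm(z)-\eta_\pm(z-e_2))\\[2pt]
\text{green lozenge with diagonal }[z,z+e_2]&\frac13(\eta_\pm(z)-\eta_\pm(z-e_1))\\[2pt]
\text{border triangle on }[(0,t),(0,t+1)]&\frac13\eta_\pm(0,t)
\end{array}
\]
The hexagon itself has weight
\[
\wt'(\hex_v^n)=\frac13\Big(\sum_{r\le n}\lambda_r+2\sum_{r\le j}\lambda_r
+2\sum_{r\le i}\mu_r\Big).
\]

\begin{theorem}[{\cite[\S3]{NST}, based on \cite{KTW,Spe}}]\label{thm:NST}
If $\alpha_+,\alpha_->0$, then $h_n(v)$ has the same law as
\[
\wt'(\hex_v^n)+\max_{\mathrm{tilings}}\Big(2\sum_{\mathrm{blue}}\wt
+\sum_{\mathrm{green}}\wt+\sum_{\mathrm{border}}\wt\Big).
\]
\end{theorem}

This is the form of the formula that avoids red lozenges. In \cite{NST} the
weights are written as differences of a function $\tilde k$ on the hexagon. In
our coordinates, the increment of $\tilde k$ from $z$ to $z+e_1+e_2$ is
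$\eta_\pm(z)$, which gives the table.

A \emph{field} is a map $c=(c_1,c_2):\Z^2\to[0,\infty)^2$. Fields carry the
product topology. We write $|c(z)|=c_1(z)+c_2(z)$ and $\theta_zc=c(z+\cdot)$.
The \emph{gap field} of a decreasing array $\eta$ is
\begin{equation}\label{eq:gap}
c_1(z)=\tfrac23\big(\eta(z-e_2)-\eta(z)\big),\qquad
c_2(z)=\tfrac13\big(\eta(z-e_1)-\eta(z)\big),
\end{equation}
where a component is $0$ if its formula is undefined. Let $c^n_\pm$ be the gap
field of $\eta_\pm$.

\section{Height functions of lozenge tilings}

Throughout, $\Omega$ is a convex polygon made of unit triangles, such as $T$,
and $\Omega_n=n\Omega\cap\Z^2$. Let
$K=\{a\in[0,\infty)^2:a_1+a_2\le1\}$.

\begin{definition}[Height functions]
A real function $f$ on a set of lattice points is a \emph{fractional height
function} if $0\le f(z+e)-f(z)\le1$ for every edge $[z,z+e]$ with both ends in
the set. It is a \emph{height function} if it is also integer valued. An
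\emph{asymptotic height function} on $\Omega$ is a Lipschitz function whose
gradient lies in $K$ almost everywhere.
\end{definition}

Fractional height functions are closed under averages, maxima and minima, and
hence under the median $\med$ of three functions. We extend them linearly to
unit triangles. Then $x\mapsto f(nx)/n$ is an asymptotic height function.
Conversely, if $f$ is an asymptotic height function, then $z\mapsto nf(z/n)$ is
a fractional one. Asymptotic height functions are closed under uniform limits.

Put $\nabla_if(z)=f(z+e_i)-f(z)$, or $0$ if this is undefined. The \emph{cost}
of $f$ in the field $c$ is
\[
H(c,f)=\sum_z c(z)\cdot\nabla f(z).
\]
It is nonnegative, and it is linear in $f$.

\begin{observation}[Rounding]\label{obs:round}
Let $f$ be a fractional height function and let $\vartheta$ be uniform on
$[0,1)$. Then $\lfloor f+\vartheta\rfloor$ and $\lceil f-\vartheta\rceil$ are
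height functions. They are within $1$ of $f$ and have mean $f$.
\end{observation}

\begin{definition}[Height pairs]\label{def:pairs}
For $v\in T_n$, let $\HT_v^n$ be the set of pairs $f=(f_+,f_-)$ of fractional
height functions on $T_n$ such that, for all $t$,
\begin{equation}\label{eq:bc}
f_\pm(t,t)=\min(t,\alpha_\pm),\qquad f_+(0,t)+f_-(0,t)=\min(t,\ell).
\end{equation}
For $v\in T$, put $\alpha_+=v_1$ and $\alpha_-=1-v_2$, and define $\ell$ and
$Z_\pm$ from these as before. Let $\AHT_v^\infty$ be the set of pairs of
asymptotic height functions on $T$ that satisfy \eqref{eq:bc}.
\end{definition}

In both cases $f_\pm(z)$ is at most $f_\pm(z_2,z_2)$, and at least
$f_\pm(z_1,z_1)$ and $f_\pm(0,z_2)$. So \eqref{eq:bc} gives
$\underline f_\pm\le f_\pm\le\overline f_\pm$, where
\begin{equation}\label{eq:extreme}
\underline f_\pm(z)=\min\big(\alpha_\pm,\max(z_1,z_2-\alpha_\mp)\big),\qquad
\overline f_\pm(z)=\min(\alpha_\pm,z_2).
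\end{equation}
In particular $f_\pm=\alpha_\pm$ wherever $z_1\ge\alpha_\pm$ or $z_2\ge\ell$.
Thus a pair is determined by its values on the two trapezoids.

\section{The marked bead model}\label{sec:bead}

Let $\omega_{r,k}$ be the $r$th largest eigenvalue of the $k\times k$ corner of
an infinite standard GUE matrix. Let $\rsc(u)=\frac1{2\pi}\sqrt{4-u^2}$ on
$[-2,2]$, and define $q(t)$ for $t\in[0,1]$ by $\int_{q(t)}^2\rsc=t$.

\begin{theorem}[{See \cite{AGZ}}]\label{thm:wigner}
As $k\to\infty$, the empirical law of $(\omega_{r,k}/\sqrt k)_{r\le k}$
converges to $\rsc$ in probability. Also $\omega_{1,k}/\sqrt k\to2$ and
$\omega_{k,k}/\sqrt k\to-2$ in $L^p$ for every finite $p$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.4]{ANV}, \cite[Theorem 1]{Bou}}]\label{thm:bead}
For $u\in(-2,2)$, the point process
\[
\big\{\big(\sqrt k\,(\omega_{r,k+\kappa}-u\sqrt k),\,\kappa\big):
1\le r\le k+\kappa\big\}\subset\R\times\Z
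\]
converges in law as $k\to\infty$ to a determinantal process $\Pi_u$, the bead
process. This process is invariant and ergodic under translations by
$\R\times\Z$. On each line $\R\times\{\kappa\}$ it is a sine process of
intensity $\rsc(u)$, and the beads on adjacent lines strictly interlace.
\end{theorem}

Mark a bead $b$, and label the beads by $\Z^2$ as follows. The bead $b$ has
label $0$. If a bead on line $\kappa$ has label $z$, the first beads below it on
lines $\kappa+1$ and $\kappa-1$ have labels $z+e_1$ and $z+e_2$. By interlacing,
this is a bijection between $\Z^2$ and the beads, and $z+e_1+e_2$ is the next
bead below $z$ on its own line. Let $\eta(z)$ be the position of bead $z$, and
let $c^b$ be the gap field \eqref{eq:gap} of $\eta$. Its Palm law $Q_u$ is
defined by
\begin{equation}\label{eq:palm}
\rsc(u)\,Q_u(A)=\E\,\#\{b\in\Pi_u\cap([0,1]\times\{0\}):c^b\in A\}.
\end{equation}
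The law of $\Pi_u$ is a pointwise limit of laws that are Borel in $u$, so $Q_u$
is Borel in $u$.

\begin{definition}\label{def:Px}
For $x$ in the interior of $T$, put $y=1+x_1-x_2$ and $u=q(x_1/y)$. Let
$P_x^\pm$ be the law of $s_\pm y^{-1/2}c$, where $c$ has law $Q_u$.
\end{definition}

\section{Key definitions}

An \emph{environment} is a law $P$ on fields that is stationary and ergodic
under the shifts $\theta_z$ and has $\E_P|c(0)|<\infty$.

\begin{definition}[Surface tension]\label{def:tension}
Fix a parallelogram $\Box$ made of unit triangles, and let
$\psi(n)=(\log n)^{-1/10}$. For an environment $P$ and $a\in K^\circ$, let
\[
\sigma_\diamond(P,a)=\liminf_{n\to\infty}\frac1{n^2|\Box|}\,\E_P\min_f H(c,f),
\]
where $f$ runs over the height functions on $n\Box\cap\Z^2$ with
$|f(z)-a\cdot z|\le n\psi(n)$ for all $z$. At a point of an open side of $K$,
define $\sigma_\diamond$ as the lower limit along the segment from the opposite
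vertex. At a vertex, define it as the lower limit over all nonvertices of $K$.
\end{definition}

\begin{definition}\label{def:S}
For $f\in\AHT_v^\infty$ let
$S_v(f)=S_{v,\diamond}(f)+S_{v,\Delta}(f)+S_{v,\shex}$, where
\begin{align*}
S_{v,\diamond}(f)&=-\sum_\pm\int_T\sigma_\diamond\big(P_x^\pm,\nabla f_\pm(x)\big)\,dx,\\
S_{v,\Delta}(f)&=\sum_\pm\frac{2s_\pm}3\int_0^1\sqrt{1-t}\;\partial_tf_\pm(0,t)\,dt,\\
S_{v,\shex}&=\frac23\Big(s_+\int_0^{v_1}q(t)\,dt+s_-\int_0^{v_2}q(t)\,dt\Big).
\end{align*}
\end{definition}

\begin{remark}
These are the objects of \cite{Nar25} in other coordinates. There
$\var_\mu=s_+^2$ and $\var_\lambda=s_-^2$. The heights there are
$3f_\pm-z_1-z_2$ on $Z_\pm$, up to constants. Integrating over $T$ rather than
$Z_\pm$ changes nothing, because $\sigma_\diamond(P,0)=0$ by
Proposition~\ref{prop:same}. We normalize $\sigma_\diamond$ by the area of the
box, as the proofs there do. In the equator term of that paper,
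$\tau_{\mathtt{up}}=2s_+\sqrt{1-t}$ and $\tau_{\mathtt{lo}}=-2s_-\sqrt{1-t}$,
and the coefficients $(1+b_\infty)/3$ and $(2-b_\infty)/3$ are our
$\partial_tf_+$ and $\partial_tf_-$. The hexagon term is identified in
Lemma~\ref{lem:linear}.

Finally, the environment at $x$ is there labeled by its two mean gaps $\rho(x)$,
and is defined as the limit of the gaps around a fixed index near $nx$. We do
not need this limit to exist. Given that it does, bounded convergence and
Proposition~\ref{prop:local} show that its law is $P_x^\pm$ for almost every
$x$. So the functional is the same.
\end{remark}

We will work with a second description of the surface tension. Let $\G$ be the
set of fields $\nabla f$ with $f$ a fractional height function on $\Z^2$. This
is the compact convex set of fields $p$ satisfying
\[
p_1(z)+p_2(z+e_1)=p_2(z)+p_1(z+e_2)\le1\qquad(z\in\Z^2).
\]

\begin{definition}[Couplings]\label{def:coupling}
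A \emph{coupling} for an environment $P$ is a jointly stationary random pair
$(c,p)$, where $c$ has law $P$ and $p\in\G$. Its \emph{slope} is $\E p(0)$ and
its \emph{cost} is $\E[c(0)\cdot p(0)]$. For $a\in K$, let $\sigma(P,a)$ be the
infimum of the costs of the couplings of slope $a$.
\end{definition}

From now on, $\x$ is a uniform point of $\Omega$, independent of everything
else, and $z_n=\lfloor n\x\rfloor$. Convergence in law is written $\Rightarrow$.

\begin{definition}[Local convergence]\label{def:local}
Let $(P_x)_{x\in\Omega}$ be a Borel family of laws, almost all of which are
environments. Random fields $c^n$ \emph{converge locally} to $(P_x)$ if
\begin{enumerate}
\item[(a)] $(\x,\theta_{z_n}c^n)\Rightarrow(\x,c)$, where $c$ has conditional
law $P_\x$ given $\x$;
\item[(b)] $\lim_{M\to\infty}\limsup_n n^{-2}\sum_{z\in\Omega_n}
\E(|c^n(z)|-M)_+=0$.
\end{enumerate}
\end{definition}

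These conditions imply $\int_\Omega\E_{P_x}|c(0)|\,dx<\infty$.

\begin{observation}\label{obs:stat}
Let $\phi^n$ be random arrays indexed by $\Z^2$, and suppose that
$(\x,\theta_{z_n}\phi^n)\Rightarrow(\x,\phi)$ along a subsequence. Then the law
of $\phi$ given $\x=x$ is stationary for almost every $x$. Indeed, replacing
$\x$ by $\x+z/n$ replaces $z_n$ by $z_n+z$, and changes the law of $\x$ by
$O(1/n)$ in total variation. So $(\x,\theta_z\phi)$ has the same law as
$(\x,\phi)$.
\end{observation}

\section{Key propositions}

\subsection{Bead model}

\begin{proposition}\label{prop:local}
The fields $c^n_\pm$ converge locally on $T$ to $(P_x^\pm)$.
\end{proposition}

This is proved in Section~\ref{sec:pfbead}.

\subsection{Height functions}

For $f\in\HT_v^n$ put
$L_n(f)=\frac13\sum_\pm\sum_{t=0}^{n-1}\eta_\pm(0,t)\nabla_2f_\pm(0,t)$.

\begin{proposition}\label{prop:LP}
For every $v\in T_n$, the value $h_n(v)$ has the same law as
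\[
\tilde h_n(v)=\wt'(\hex_v^n)+\max_{f\in\HT_v^n}
\Big(L_n(f)-\sum_\pm H(c^n_\pm,f_\pm)\Big).
\]
\end{proposition}

Let $K^*$ be the union of $K^\circ$ and the three vertices of $K$. Let $g$ be an
asymptotic height function on $\Omega$, and let $g^n$ be deterministic
fractional height functions on $\Omega_n$. We say that $g^n$ \emph{discretizes}
$g$ if $g^n(n\,\cdot)/n\to g$ uniformly and, for almost every $x$,
\[
\nabla g(x)\in K^*\quad\text{and}\quad
\nabla g^n(\lfloor nx\rfloor+z)\to\nabla g(x)\ \text{ for all }z\in\Z^2.
\]

\begin{proposition}\label{prop:disc}
Let $v\in T$ and $v_n=(\lfloor nv_1\rfloor,\lceil nv_2\rceil)$. There is
$f^\ddagger\in\AHT_v^\infty$ with the following property. If
$f\in\AHT_v^\infty$, $0<\delta<1$ and $g=(1-\delta)f+\delta f^\ddagger$, then
there are pairs $g^n\in\HT_{v_n}^n$ such that $g^n_\pm$ discretizes $g_\pm$.
\end{proposition}

These two propositions are proved in Section~\ref{sec:pfheight}.

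\subsection{Surface tension}

In the next two statements, $c^n$ converges locally on $\Omega$ to $(P_x)$.

\begin{proposition}\label{prop:lower}
Let $f^n$ be random fractional height functions on $\Omega_n$, coupled in any
way with $c^n$. If $\E f^n(n\,\cdot)/n\to f$ uniformly along a subsequence, then
along that subsequence
\[
\liminf_n n^{-2}\E H(c^n,f^n)\ge\int_\Omega\sigma(P_x,\nabla f(x))\,dx.
\]
\end{proposition}

\begin{proposition}\label{prop:upper}
Suppose that $g^n$ discretizes $g$, and let $\eps>0$. There are a constant $m$
and random fractional height functions $f^n$ on $\Omega_n$, equal to $g^n$ on
the boundary of $n\Omega$ and within $m$ of $g^n$ everywhere, such that
\[
\limsup_n\E\Big(n^{-2}H(c^n,f^n)-\int_\Omega\sigma(P_x,\nabla g(x))\,dx\Big)_+
\le\eps.
\]
\end{proposition}

\begin{proposition}\label{prop:same}
For every environment $P$ we have $\sigma_\diamond(P,\cdot)=\sigma(P,\cdot)$ on
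$K$. This function is convex, and $0\le\sigma(P,a)\le a\cdot\E_Pc(0)$.
\end{proposition}

These three propositions are proved in Section~\ref{sec:pfsurface}.

\section{Convergence of GUE hives}

Fix $v\in T$ and let $v_n=(\lfloor nv_1\rfloor,\lceil nv_2\rceil)$. By
Propositions~\ref{prop:local} and~\ref{prop:same}, the functional $S_v$ is
bounded and concave, and we may write $\sigma$ for $\sigma_\diamond$ in its
definition. Put $S^*=\sup_{\AHT_v^\infty}S_v$.

\subsection{The equator and hexagon terms}

Let $\bar L_n$ be the deterministic linear functional obtained from $L_n$ by
replacing $\eta_\pm(0,t)$ with $2s_\pm\sqrt{n(n-t)}$.

\begin{lemma}\label{lem:linear}
We have $n^{-2}\wt'(\hex_{v_n}^n)\to S_{v,\shex}$ in $L^1$, and
$\E\max_{\HT_{v_n}^n}|L_n-\bar L_n|=o(n^2)$. If $g^n\in\HT^n_{v_n}$ and
$g^n(n\,\cdot)/n\to g$ uniformly, then $n^{-2}\bar L_n(g^n)\to S_{v,\Delta}(g)$.
\end{lemma}

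\begin{proof}
The first claim follows from Theorem~\ref{thm:wigner} and $\int_0^1q=0$. The
variable $\eta_\pm(0,t)$ has the law of $s_\pm\sqrt n\,\omega_{1,n-t}$, so the
same theorem gives
\[
\sum_{t<n}\E\big|\eta_\pm(0,t)-2s_\pm\sqrt{n(n-t)}\big|=o(n^2).
\]
Since $0\le\nabla_2f_\pm\le1$, the second claim follows. For the third, the
derivatives of uniformly convergent $1$-Lipschitz functions converge weakly.
\end{proof}

\subsection{Upper bound on $h_n(v_n)$}

\begin{lemma}\label{lem:up}
There is $f\in\AHT_v^\infty$ with
$\limsup_n n^{-2}\E\tilde h_n(v_n)\le S_v(f)$.
\end{lemma}

\begin{proof}
Let $f^n$ be the lexicographically first maximizer in
Proposition~\ref{prop:LP}. By convexity, $\E f^n\in\HT_{v_n}^n$. By the
Arzel\`a--Ascoli theorem, there is a subsequence that realizes the upper limit
and along which $\E f^n(n\,\cdot)/n$ converges uniformly to some
$f\in\AHT_v^\infty$. Along it, Lemma~\ref{lem:linear} gives
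\[
n^{-2}\E L_n(f^n)=n^{-2}\bar L_n(\E f^n)+o(1)\to S_{v,\Delta}(f),
\]
and Propositions~\ref{prop:local} and~\ref{prop:lower} give
$\liminf n^{-2}\sum_\pm\E H(c^n_\pm,f^n_\pm)\ge-S_{v,\diamond}(f)$. It remains
to add the hexagon term.
\end{proof}

\subsection{Lower bound on $h_n(v_n)$}

\begin{lemma}\label{lem:low}
$\E\big(S^*-n^{-2}\tilde h_n(v_n)\big)_+\to0$.
\end{lemma}

\begin{proof}
Let $\eps>0$. By concavity we can choose $f$ and $\delta$ so that
$g=(1-\delta)f+\delta f^\ddagger$ has $S_v(g)\ge S^*-\eps$. Take $g^n$ from
Proposition~\ref{prop:disc}, and apply Proposition~\ref{prop:upper} to $g^n_+$
and to $g^n_-$. The resulting pair $f^n$ agrees with $g^n$ on the boundary of
$nT$. Hence $f^n\in\HT^n_{v_n}$ and $L_n(f^n)=L_n(g^n)$. Using $f^n$ as a
competitor and applying Lemma~\ref{lem:linear}, we get
\[
\limsup_n\E\big(S_v(g)-n^{-2}\tilde h_n(v_n)\big)_+\le2\eps.\qedhere
\]
\end{proof}

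\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $v_n\in T_n$ be any sequence with $v_n/n\to v$. Then $S_v$ attains its
supremum $S^*$ on $\AHT_v^\infty$, and $\E|n^{-2}h_n(v_n)-S^*|\to0$. In
particular $n^{-2}\E h_n(v_n)\to S^*$.
\end{theorem}

\begin{proof}
By \eqref{eq:lip} and $\E(\|X_n\|+\|Y_n\|)=O(n)$, it suffices to treat the
sequence $v_n$ fixed above. By Proposition~\ref{prop:LP} we may replace $h_n$
with $\tilde h_n$. Put $W_n=n^{-2}\tilde h_n(v_n)$. Lemmas~\ref{lem:up}
and~\ref{lem:low} give
\[
S^*\le\liminf\E W_n\le\limsup\E W_n\le S_v(f)\le S^*.
\]
So the supremum is attained, and
$\E|W_n-S^*|=\E W_n-S^*+2\E(S^*-W_n)_+\to0$.
\end{proof}

\begin{corollary}
Let $h_\infty(v)=\max S_v$. Then
$\max_{z\in T_n}|n^{-2}h_n(z)-h_\infty(z/n)|\to0$ in $L^2$. In particular
$\var h_n(z)=o(n^4)$, uniformly in $z$.
\end{corollary}

\begin{proof}
By \eqref{eq:lip} and Theorem~\ref{thm:wigner}, the functions
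$n^{-2}h_n(n\,\cdot)$ have Lipschitz constants that are bounded in $L^4$. Hence
$h_\infty$ is Lipschitz, and Theorem~\ref{thm:main} on finite nets of $T$ gives
uniform convergence in probability. The $L^4$ bound upgrades this to $L^2$.
\end{proof}

\section{Proofs involving the bead model}\label{sec:pfbead}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Both $Y_n$ and $-X_n$ are scaled GUE matrices. So we drop the sign and take
$\eta(z)=s\sqrt n\,\omega_{z_1+1,\,n+z_1-z_2}$.

\emph{Convergence in law.} Let $c^{r,k}$ be the gap field of the array
$z\mapsto\sqrt k\,\omega_{r+z_1,\,k+z_1-z_2}$. By interlacing, this array lists
the eigenvalues around $\omega_{r,k}$ according to the labeling rule of
Section~\ref{sec:bead}. Let $G(u,c)$ be continuous with values in $[0,1]$, and
put $G_r=G(\omega_{r,k}/\sqrt k,c^{r,k})$. We have the identity
\[
\frac1k\sum_{r=1}^kG_r=\int_\R\ \sum_{r=1}^kG_r\,
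\mathbf 1\big\{0\le\sqrt k\,(\omega_{r,k}-u\sqrt k)\le1\big\}\,du,
\]
since each indicator has integral $1/k$.

Fix $u\in(-2,2)$. Almost surely, $\Pi_u$ interlaces strictly, is unbounded in
both directions on each line, and has no bead at $(0,0)$ or $(1,0)$. At such a
configuration, the beads in $[0,1]\times\{0\}$ and their gap fields depend
continuously on the configuration. So by Theorem~\ref{thm:bead} the integrand
converges in law to the sum of $G(u,c^b)$ over these beads. Fatou's lemma, used
once in the probability space and once in $u$, now gives with \eqref{eq:palm}
\[
\liminf_k\frac1k\sum_{r=1}^k\E G_r\ge
\int_{-2}^2\rsc(u)\int G(u,c)\,Q_u(dc)\,du.
\]
The same bound holds for $1-G$, and $\int\rsc=1$. Therefore the averages
converge to the right side.

Let $r$ be uniform in $\{1,\dots,k\}$. Theorem~\ref{thm:wigner} gives
$r/k-\int_{\omega_{r,k}/\sqrt k}^2\rsc\to0$ in probability. Hence
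$(r/k,c^{r,k})\Rightarrow(t,c)$, where $t$ is uniform on $[0,1]$ and $c$ has
conditional law $Q_{q(t)}$.

Now let $r$ and $k$ be the index and the level of the eigenvalue $\eta(z_n)$.
Up to $O(1/n)$ in total variation, $(r,k)$ is uniform on
$\{1\le r\le k\le n\}$, so $r$ is uniform given $k$. Also
$k/n\to y=1+\x_1-\x_2$ and $r/k\to\x_1/y$. On any fixed window,
$\theta_{z_n}c^n$ equals $s\sqrt{n/k}\,c^{r,k}$ with probability tending to $1$.
Averaging over $k$ proves condition (a) of Definition~\ref{def:local}.

\emph{Stationarity and ergodicity.} Almost every $P_x$ is stationary, by
Observation~\ref{obs:stat}. Let $A$ be a shift-invariant Borel set of fields.
The fields $c^b$ seen from different beads are shifts of one another, so either
all of them lie in $A$ or none does. Each alternative is a translation-invariant
event for $\Pi_u$, and so has probability $0$ or $1$. By \eqref{eq:palm},
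$Q_u(A)\in\{0,1\}$.

\emph{Uniform integrability.} For a field $c$ put $D=\frac32c_1+3c_2\ge|c|$, and
write $D^n$ when $c=c^n$. The sum of $D^n$ counts each interlacing gap once, and
the gaps between levels $k-1$ and $k$ add up to the width of level $k$. So
Theorem~\ref{thm:wigner} gives
\[
n^{-2}\sum_z\E D^n(z)=n^{-2}\sum_{k\le n}s\sqrt n\,\E(\omega_{1,k}-\omega_{k,k})
\to\int_0^14s\sqrt y\,dy.
\]
In the bead model, $\frac32c_1(e_2)+3c_2(e_1+e_2)$ is the distance from the
marked bead to the next bead on its line. The Palm mean of this distance is the
reciprocal of the intensity. By stationarity,
$\E_{P_x}D(0)=sy^{-1/2}/\rsc(u)$, with $y,u$ as in Definition~\ref{def:Px}.
Since $dx=y\,\rsc(u)\,du\,dy$, we also have
\[
\int_T\E_{P_x}D(0)\,dx=\int_0^14s\sqrt y\,dy.
\]
Thus the means converge. By (a), so do the means of $\min(D^n,M)$. Subtracting,
\[
n^{-2}\sum_z\E(D^n(z)-M)_+\to\int_T\E_{P_x}(D(0)-M)_+\,dx,
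\]
and the right side tends to $0$ as $M\to\infty$. This proves (b).
\end{proof}

\section{Proofs involving height functions}\label{sec:pfheight}

\begin{proof}[Proof of Proposition~\ref{prop:LP}]
Suppose first that $\alpha_+,\alpha_->0$. Given a tiling, mark in each trapezoid
the diagonals of the lozenges and the equatorial sides of the border tiles.
Every unit triangle then has exactly one marked side. Assign the increment $1$
to the marked edges parallel to $e_1$ or $e_2$, and to the unmarked edges
parallel to $e_1+e_2$. Assign $0$ to all other edges. These increments are
consistent around each unit triangle, so they define a height function $f_\pm$
on $Z_\pm$ with $f_\pm(0)=0$.

Only the equatorial side of $Z_\pm$ can carry marks. Hence $f_\pm(t,t)=t$ on the
slanted side and $f_\pm=\alpha_\pm$ on the two remaining sides. We extend
$f_\pm$ to $T_n$ by the constant $\alpha_\pm$. The rule for border triangles
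says that $f_+(0,t)+f_-(0,t)=t$ for $t\le\ell$. By \eqref{eq:extreme} these
steps can be reversed, so tilings correspond to the integer-valued pairs in
$\HT_v^n$. By \eqref{eq:gap}, the quantity maximized in Theorem~\ref{thm:NST} is
$L_n(f)-\sum_\pm H(c^n_\pm,f_\pm)$.

This quantity is linear in $f$. By Observation~\ref{obs:round}, any
$f\in\HT_v^n$ is the mean of the integer-valued pairs
$(\lfloor f_++\vartheta\rfloor,\lceil f_--\vartheta\rceil)$. These satisfy
\eqref{eq:bc}, because $\lfloor w\rfloor+\lceil t-w\rceil=t$ for integer $t$. So
allowing fractional pairs does not change the maximum.

If $\alpha_+\alpha_-=0$, then $\underline f=\overline f$ and this is the only
pair. Its weight telescopes in $z_1$ to
\[
\frac13\sum_\pm\sum_{t<\alpha_\pm}\eta_\pm(t,t)
=\frac13\Big(\sum_{r\le i}\mu_r-\sum_{r>j}\lambda_r\Big).
\]
Adding $\wt'(\hex_v^n)$ gives $\sum_{r\le j}\lambda_r+\sum_{r\le i}\mu_r$, which
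is the boundary value $h_n(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
The parameters of $v_n$ are $\alpha^n_\pm=\lfloor n\alpha_\pm\rfloor$, with sum
$\ell^n\le n\ell$. Write $\underline f^n,\overline f^n$ for the bounds
\eqref{eq:extreme} with these parameters. If $\alpha_+\alpha_-=0$, the only pair
is $\overline f$, whose gradients are $0$ and $e_2$. In that case take
$f^\ddagger=\overline f$ and $g^n=\overline f^n$.

Otherwise put
\[
f^\ddagger_\pm(x)=\alpha_\pm-\frac{(\alpha_\pm-x_1)(\ell-x_2)}{\ell-x_1}
\quad\text{on }Z_\pm,
\]
and $f^\ddagger_\pm=\alpha_\pm$ elsewhere. This pair satisfies \eqref{eq:bc}. In
the interior of $Z_\pm$,
\[
\nabla f^\ddagger_\pm(x)=\Big(\frac{\alpha_\mp}{\ell-x_1}\cdot
\frac{\ell-x_2}{\ell-x_1},\ \frac{\alpha_\pm-x_1}{\ell-x_1}\Big)\in K^\circ.
\]
As $x_2$ goes from $x_1$ to $\ell$, the function $f^\ddagger_\pm$ goes from $x_1$
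to $\alpha_\pm$ with slope strictly between $0$ and $1$. Hence
$\underline f_\pm<f^\ddagger_\pm<\overline f_\pm$ in the interior of $Z_\pm$. It
follows that in this interior $\underline f_\pm<g_\pm<\overline f_\pm$, and
$\nabla g_\pm\in K^\circ$ almost everywhere. Outside $Z_\pm$ we have
$\nabla g_\pm=0$.

Let $F_\pm(z)=ng_\pm(z/n)$ and
$g^n_\pm=\med(\underline f^n_\pm,F_\pm,\overline f^n_\pm)$. Then
$|g^n_\pm-F_\pm|\le1$. At the points $(t,t)$, and at $(0,t)$ for $t\ge\ell^n$,
the two bounds coincide and give \eqref{eq:bc}. At $(0,t)$ for $t\le\ell^n$ we
have
\[
\underline f^n_++\overline f^n_-=F_++F_-=\overline f^n_++\underline f^n_-=t,
\]
so the two medians add up to $t$. Thus $g^n\in\HT^n_{v_n}$.

Fix a window around $\lfloor nx\rfloor$, and let $n$ be large. If $x$ is
interior to $Z_\pm$, then $g^n_\pm=F_\pm$ on the window. If $x\notin Z_\pm$,
then $g^n_\pm$ is constant on it. So the discrete gradients converge at almost
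every point where $g_\pm$ is differentiable, and Rademacher's theorem completes
the proof.
\end{proof}

\section{Proofs involving the surface tension}\label{sec:pfsurface}

Let $B_m=[0,m]^2$ and $I_m=\{0,\dots,m-1\}^2$. For a field $c$ and a fractional
height function $g$ on $B_m$, let
\[
V_m(c,g)=\min_f\ m^{-2}\sum_{z\in I_m}c(z)\cdot\nabla f(z),
\]
where $f$ runs over the fractional height functions on $B_m$ that equal $g$ on
$\partial B_m$. We write $V_m(c,a)$ when $g(z)=a\cdot z$.

This is a linear program. Its value is Lipschitz in $c|_{I_m}$, uniformly in
$g$. For fixed $c$ it is, by duality, a maximum of finitely many affine
functions of $g$. Hence $V_m$ is jointly continuous. We always take the
lexicographically first minimizer, which is a Borel function of $(c,g)$.
Replacing a fractional height function by these minimizers in translates of
$B_m$ with disjoint interiors gives another fractional height function, since
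an edge with an end in the interior of a box lies in that box.

\begin{lemma}\label{lem:cell}
Let $P$ be an environment.
\begin{enumerate}
\item[(i)] The function $\sigma(P,\cdot)$ is convex and lower semicontinuous on
$K$, and satisfies $0\le\sigma(P,a)\le a\cdot\E_Pc(0)$. The infimum defining it
is attained.
\item[(ii)] If $a\in K^*$, then $V_m(c,a)\to\sigma(P,a)$ in $L^1(P)$ as
$m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The constant field $p\equiv a$ gives the upper bound, and mixing couplings
gives convexity. The laws of couplings form a weakly compact set, because the
law of $c$ is fixed and $\G$ is compact. Slope and cost are continuous on this
set, since $c(0)\cdot p(0)\le|c(0)|$. The remaining claims follow.

(ii) Write $\sigma=\sigma(P,a)$. Tile the plane by translates of $B_m$, with an
independent uniform offset modulo $m\Z^2$. In each box, replace $a\cdot z$ by
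the minimizer. This gives a coupling of slope $a$ and cost $\E V_m(c,a)$, so
$\E V_m(c,a)\ge\sigma$. It therefore suffices to prove
$\E(V_m(c,a)-\sigma)_+\to0$.

Take an optimal coupling $(c,p)$, and replace $p$ by $\E[p\mid c]$. The new
field still lies in the closed convex set $\G$, and the slope and cost are
unchanged. By stationarity, $p(z)$ is now a fixed function of $\theta_zc$, so
the pair $(c,p)$ is ergodic. Write $p=\nabla F$ with $F(0)=0$. The ergodic
theorem for $\Z^2$ \cite[Chapter 6]{Kre} gives
\begin{equation}\label{eq:erg}
m^{-2}\sum_{z\in I_m}c(z)\cdot p(z)\to\sigma\quad\text{in }L^1.
\end{equation}
If $a$ is a vertex of $K$, then $p\equiv a$, since each $p_i(z)\in[0,1]$ has
mean $0$ or $1$. Then $F$ is itself a competitor and we are done.

Let $a\in K^\circ$. By the ergodic theorem, almost surely the average of $p$
over $mR$ tends to $a$ for every rational rectangle $R\subset[0,1]^2$. So every
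uniform limit point of the equi-Lipschitz functions $F(m\,\cdot)/m$ has gradient
$a$. Consequently
\[
\eps_m:=m^{-1}\max_{z\in B_m}|F(z)-a\cdot z|\to0\quad\text{almost surely}.
\]
Let $d(z)$ be the distance from $z$ to $\partial B_m$, and put
$\delta=\min(a_1,a_2,1-a_1-a_2)>0$. Since $d$ changes by at most $1$ along an
edge, $a\cdot z\pm\delta d(z)$ are fractional height functions. Hence
\[
f(z)=\med\big(a\cdot z-\delta d(z),\ F(z),\ a\cdot z+\delta d(z)\big)
\]
is a competitor for $V_m(c,a)$. Its gradient equals $p$ outside the set
$A_m=\{z\in I_m:d(z)\le m\eps_m/\delta+1\}$, and $|A_m|/m^2\to0$ almost surely.
For every $M$,
\[
V_m(c,a)\le m^{-2}\sum_{z\in I_m}c(z)\cdot p(z)+M\frac{|A_m|}{m^2}
+m^{-2}\sum_{z\in I_m}(|c(z)|-M)_+.
\]
With \eqref{eq:erg} this gives
$\limsup_m\E(V_m(c,a)-\sigma)_+\le\E(|c(0)|-M)_+$. Let $M\to\infty$.
\end{proof}

A finite, lower semicontinuous convex function is continuous on every segment.
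So $\sigma(P,\cdot)$ is $\lim_m\E_PV_m(c,\cdot)$ on $K^\circ$, and a radial limit
of these values on $\partial K$. In particular, the integrands
$\sigma(P_x,\nabla f(x))$ in this paper are measurable in $x$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The fields $\nabla f^n$ range over a compact space. So there is a further
subsequence that realizes the lower limit and along which
\[
(\x,\theta_{z_n}c^n,\theta_{z_n}\nabla f^n)\Rightarrow(\x,c,p).
\]
Any fixed window around $z_n$ lies in $\Omega_n$ with probability tending to
$1$, so $p\in\G$. By Observation~\ref{obs:stat}, the law of $(c,p)$ given $\x=x$
is a coupling for $P_x$, for almost every $x$.

For smooth $\chi$ supported in the interior of $\Omega$, summation by parts
gives
\[
\E[\chi(\x)p(0)]=\lim\E[\chi(\x)\nabla f^n(z_n)]=\E[\chi(\x)\nabla f(\x)].
\]
So this coupling has slope $\nabla f(x)$, and its cost is at least
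$\sigma(P_x,\nabla f(x))$ by definition. Finally, all terms of $H$ are
nonnegative, and $z_n$ takes each value with probability at most
$1/(n^2|\Omega|)$. By Fatou's lemma,
\begin{align*}
\liminf n^{-2}\E H(c^n,f^n)
&\ge|\Omega|\liminf\E[c^n(z_n)\cdot\nabla f^n(z_n)]\\
&\ge|\Omega|\,\E[c(0)\cdot p(0)]
\ge\int_\Omega\sigma(P_x,\nabla f(x))\,dx.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Write $\sigma_x=\sigma(P_x,\nabla g(x))$. By Lemma~\ref{lem:cell}(ii) and
dominated convergence, we can fix $m$ such that
\begin{equation}\label{eq:m}
\int_\Omega\E_{P_x}\big(V_m(c,\nabla g(x))-\sigma_x\big)_+\,dx\le\eps.
\end{equation}
For each of the $m^2$ cosets of $m\Z^2$, replace $g^n$ by the minimizer in every
box $w+B_m\subset n\Omega$ with $w$ in the coset. Let $f^n$ be the average of
the $m^2$ functions so obtained. It is a fractional height function, equal to
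$g^n$ on the boundary and within $m$ of $g^n$.

For $x\in\Omega$ and $w=\lfloor nx\rfloor$, put
$\Phi_n(x)=V_m(\theta_wc^n,\theta_wg^n)$ if $w+B_m\subset n\Omega$, and
$\Phi_n(x)=0$ otherwise. By linearity of the cost,
\[
n^{-2}H(c^n,f^n)\le\int_\Omega\Phi_n(x)\,dx+R_n,
\]
where $R_n$ is $n^{-2}$ times the sum of $|c^n(z)|$ over the $O(mn)$ sites
within distance $2m$ of the boundary. Condition (b) of
Definition~\ref{def:local} gives $\E R_n\to0$. So the upper limit to be bounded
is at most
\begin{equation}\label{eq:last}
|\Omega|\limsup_n\E\big(\Phi_n(\x)-\sigma_\x\big)_+.
\end{equation}

The law of $\x$ does not depend on $n$, and a Borel function of $\x$ can be
approximated in probability by continuous ones. Therefore condition (a) implies
\[
(\nabla g(\x),\sigma_\x,\theta_{z_n}c^n)\Rightarrow(\nabla g(\x),\sigma_\x,c).
\]
Since $g^n$ discretizes $g$, almost surely
$g^n(z_n+z)-g^n(z_n)\to\nabla g(\x)\cdot z$ for every $z$. The function $V_m$ is
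continuous, and is unchanged by adding a constant to its second argument. Hence
\[
(\Phi_n(\x)-\sigma_\x)_+\Rightarrow\big(V_m(c,\nabla g(\x))-\sigma_\x\big)_+.
\]
The variable on the left is $0$ unless $z_n+B_m\subset n\Omega$, and is then at
most $m^{-2}\sum_{z\in I_m}|c^n(z_n+z)|$. By (b), the expectations converge as
well. So \eqref{eq:last} equals the left side of \eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:same}]
Let $c$ have law $P$. The constant sequence $c^n=c$ converges locally on
$\Omega=\Box$ to the constant family $P$. Let $a\in K^\circ$. Since
$\psi(n)\to0$, Proposition~\ref{prop:lower} applies to the minimizers in
Definition~\ref{def:tension}, with $f(x)=a\cdot x$. It gives
$\sigma_\diamond(P,a)\ge\sigma(P,a)$.

Conversely, apply Proposition~\ref{prop:upper} with $g^n(z)=a\cdot z$. By
Observation~\ref{obs:round}, some rounding of $f^n$ is a height function of no
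larger cost. It lies within $m+1$ of $a\cdot z$, and $m+1\le n\psi(n)$ for large
$n$. So $\sigma_\diamond(P,a)\le\sigma(P,a)$.

By Lemma~\ref{lem:cell}(i), the function $\sigma(P,\cdot)$ is lower
semicontinuous, and continuous on segments. The lower limits that define
$\sigma_\diamond$ on the sides and at the vertices of $K$ therefore also equal
$\sigma$. The remaining assertions are in Lemma~\ref{lem:cell}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANV} M. Adler, E. Nordenstam and P. van Moerbeke, The Dyson Brownian
minor process, \emph{Ann. Inst. Fourier} 64 (2014), 971--1009.

\bibitem{AM} G. Alberti and S. M\"uller, A new approach to variational problems
with multiple scales, \emph{Comm. Pure Appl. Math.} 54 (2001), 761--825.

\bibitem{AGZ} G. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to
Random Matrices}, Cambridge University Press, 2010.

\bibitem{BSS} L. Berlyand, E. Sandier and S. Serfaty, A two scale
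$\Gamma$-convergence approach for random non-convex homogenization,
arXiv:1601.04344.

\bibitem{Bou} C. Boutillier, The bead model and limit behaviors of dimer models,
\emph{Ann. Probab.} 37 (2009), 107--142.

\bibitem{CKP} H. Cohn, R. Kenyon and J. Propp, A variational principle for
domino tilings, \emph{J. Amer. Math. Soc.} 14 (2001), 297--346.

\bibitem{CZ} R. Coquereaux and J.-B. Zuber, From orbital measures to
Littlewood--Richardson coefficients and hive polytopes, \emph{Ann. Inst. Henri
Poincar\'e D} 5 (2018), 339--386.

\bibitem{DM} G. Dal Maso and L. Modica, Nonlinear stochastic homogenization and
ergodic theory, \emph{J. Reine Angew. Math.} 368 (1986), 28--42.

\bibitem{DG} M. Duerinckx and A. Gloria, Stochastic homogenization of nonconvex
unbounded integral functionals with convex growth, arXiv:1507.05000.

\bibitem{HNV} M. Heida, S. Neukamm and M. Varga, Stochastic two-scale
convergence and Young measures, arXiv:2105.12447.

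\bibitem{Kla} B. Klartag, Logarithmic bounds for isoperimetry and slices of
convex sets, \emph{Ars Inven. Anal.} (2023).

\bibitem{KT1} A. Knutson and T. Tao, The honeycomb model of $GL_n(\mathbb C)$
tensor products I: proof of the saturation conjecture, \emph{J. Amer. Math.
Soc.} 12 (1999), 1055--1090.

\bibitem{KT2} A. Knutson and T. Tao, Honeycombs and sums of Hermitian matrices,
\emph{Notices Amer. Math. Soc.} 48 (2001), 175--186.

\bibitem{KTW} A. Knutson, T. Tao and C. Woodward, A positive proof of the
Littlewood--Richardson rule using the octahedron recurrence, \emph{Electron. J.
Combin.} 11 (2004), R61.

\bibitem{Kre} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem{KMT} A. Krieger, G. Menz and M. Tassy, Homogenization of the
variational principle for discrete random maps, arXiv:1710.11330.

\bibitem{Nar25} H. Narayanan, On the limit of random hives with GUE boundary
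conditions, arXiv:2502.06414.

\bibitem{Nar26} H. Narayanan, Limit of the octahedron recurrence with GUE
boundary data, arXiv:2610.09121.

\bibitem{NS} H. Narayanan and S. Sheffield, Large deviations for random hives
and the spectrum of the sum of two random matrices, \emph{Ann. Probab.} 52
(2024).

\bibitem{NST} H. Narayanan, S. Sheffield and T. Tao, Sums of GUE matrices and
concentration of hives from correlation decay of eigengaps, \emph{Probab. Theory
Related Fields} 190 (2024), 1121--1165.

\bibitem{She} S. Sheffield, Random surfaces, \emph{Ast\'erisque} 304 (2005).

\bibitem{Spe} D. Speyer, Perfect matchings and the octahedron recurrence,
\emph{J. Algebraic Combin.} 25 (2007), 309--348.

\bibitem{SC} \emph{Strict convexity of hive surface tension}, preprint,
arXiv:2612.25733.

\bibitem{Tao} T. Tao, On the distribution of eigenvalues of GUE and its minors
at fixed index, arXiv:2412.10889.

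\end{thebibliography}
\end{document}
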